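\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}\Large\textbf{The Exact Rate of Open Superstring Pair
Production from Dressed D-branes on an Arbitrary Torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We obtain the one-loop rate of open superstring pair production between
parallel D$p$- and D$p'$-branes on any flat torus, for general constant
fluxes, Wilson lines and Kalb-Ramond field. The wrapped directions enter only
through a theta function of the lattice of cycles which the relative flux
annihilates. For a generic electric field this lattice is trivial, and they
have no effect on the rate. Otherwise their effect averages to zero over the
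Wilson lines, and at weak fields it is typically an exponential suppression.
We also find the distribution of the creation times, and a sharp threshold for
the finite-time correction to be bounded.
\end{abstract}

\newpage
\section{Introduction}

An electric field on D-branes pulls pairs of open strings out of the vacuum.
The rate is determined by the poles of the annulus amplitude
\cite{Burgess,BP}. In the non-compact spacetime, Jia, Lu, Wu and Zhu obtained
it for parallel D$p$- and D$p'$-branes, $p\le6$, with general constant fluxes
\cite{JLWZ}. For later developments see \cite{Lu1,Lu2}.

Less is known when the fields lie along compact directions. Barghi-Janyar and
Kamani \cite{BK} considered two D3-branes on a rectangular torus without Wilson
lines. Their general expression contains a winding sum weighted by delta
functions. They evaluated it for collinear fields and concluded that
compactification enhances the rate. Earlier, Condeescu, Dudas and Pradisi
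\cite{CDP} studied parallel and oblique electric fields along closed cycles of
a two-torus. They distinguished whether or not the direction orthogonal to the
field is compact, and found that the energy loss is always larger when it is.
In field theory, a magnetized transverse torus was treated in \cite{KKN}. The
successive creation of Kaluza-Klein modes by a moving Wilson line was studied
in \cite{QS,AY}.

We shall solve the problem for an arbitrary flat torus. The two fluxes need not
commute, and the electric field need not follow a closed cycle. The rate per
unit volume is
\begin{equation}
\W=\sum_\lambda \W_\infty(y_\lambda)\sum_{w\in\Gamma_0}\chi_\lambda(w)
\exp\left(-\frac{\nu_0\,G(w,w)}{8\pi\alpha'}\right).
\label{main}
\end{equation}
Here $\W_\infty(y)$ is the non-compact rate at separation $y$, and $\lambda$
labels the images of one brane. The lattice $\Gamma_0$ consists of the common
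cycles which the relative flux annihilates. The phase $\chi_\lambda$ is the
relative holonomy, $G$ is the open string metric, and $\pi\nu_0$ is the
rapidity associated with the relative electric field.

We derive Eq.~\eqref{main} from a stronger formula, which gives the whole
distribution of the creation times. We then show that the enhancement of
\cite{BK,CDP} by wrapped cycles requires $\Gamma_0\ne0$. It is always
compensated by suppression at other values of the Wilson lines. We also correct
the explicit D3-brane rate of \cite{BK}. As in all these works, the calculation
is at one loop and the backreaction is neglected.

In Sec.~2 we analyze the zero modes of the stretched string. In Sec.~3 we write
the annulus amplitude and count the zero modes on the torus. Sec.~4 contains
the rate, its finite-time correction, its dependence on the Wilson lines and
the D3-brane case. We conclude in Sec.~5.

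\section{The open superstring between the dressed branes}

The spacetime is $\mathbb{R}^{1,9}/\Gamma$, where $\Gamma$ is a lattice of
spatial translations of any rank and shape. It carries a constant Kalb-Ramond
field. The first brane is a D$p$-brane parallel to a subspace $V_1$. The second
is a D$p'$-brane parallel to $V\subset V_1$. We take $p\le 8$ and $p-p'$ even.
Both branes contain the time direction $e_0$, and each wraps a subtorus,
possibly trivial. We denote the spatial part of $V$ by $V_s$, and the spatial
volume of the second brane by $\V$.

Each brane carries a $U(1)$ connection of constant curvature. The dimensionless
total field strengths $\F_1$ and $\F_2$ include the Kalb-Ramond field. We
regard them as antisymmetric linear maps on $V_1$ and $V$, and assume that they
are subcritical, $\det(1+\F_a)>0$. On $V$ we define
\begin{equation}
f(a,b)=\frac{a\cdot(\F_1-\F_2)b}{2\pi\alpha'},\qquad
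G(a,b)=a\cdot b+\F_1a\cdot\F_1b,\qquad K=\ker f .
\end{equation}

The stretched strings fall into sectors $\lambda\in\Gamma/(\Gamma\cap V_1)$,
one for each inequivalent image of the second brane. In the sector $\lambda$ we
put this image through the origin. The displacement of the first brane is then
a vector $y_\lambda\perp V_1$, and these vectors form a shifted lattice.

The ends $\sigma=0,\pi$ lie on the first and second brane. At each end $\dot X$
is tangent to the brane and $X'+\F_a\dot X$ is normal to it. For
$J_\pm=(\dot X\pm X')/2$ this means $J_-=Q_aJ_+$. Here
$Q_a=(1-\F_a)^{-1}(1+\F_a)$ along the brane, and $Q_a=-1$ normal to it. As
usual \cite{ACNY,BT}, the two conditions combine into
\begin{equation}
J_+(\tau+2\pi)=MJ_+(\tau),\qquad M=Q_2^{-1}Q_1 .
\end{equation}
The matrix $M$ is a proper orthochronous Lorentz transformation, equal to the
identity on $V_1^\perp$. We consider the case in which the amplitude has poles
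\cite{JLWZ}, that is, $M$ has eigenvalues $e^{\pm2\pi\nu_0}$ with $\nu_0>0$.
Then $M$ is a boost in one plane times a rotation of the orthogonal Euclidean
space. In particular, it is diagonalizable and its fixed vectors are spacelike.
Since $p\le8$, there are at most three rotation angles $2\pi\nu_j$. We take
$0\le\nu_j\le1/2$ for $j=1,2,3$.

The solutions of zero frequency are
\begin{equation}
X=x+u\tau+(\pi-\sigma)\left(\F_1u+\frac{y_\lambda}{\pi}\right),
\qquad x\in V,\quad u\in K .
\label{zero}
\end{equation}
The condition $u\in K$ is the boundary condition at $\sigma=\pi$. The nonzero
vector $(1-\F_1)u$ is fixed by $M$ for $0\ne u\in K$, and its square is
$G(u,u)$. Hence $G$ is positive definite on $K$. The other solutions are
oscillators of nonzero frequency, and they are symplectically orthogonal to
\eqref{zero}.

The translation along $a\in V$ is generated by
\begin{equation}
P(a)=\frac{1}{2\pi\alpha'}\;a\cdot\left(\int_0^\pi\dot X\,\dd\sigma
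-\F_1X(0)+\F_2X(\pi)\right),
\end{equation}
where $\F_1$ acts on the component along $V_1$. The boundary conditions show
that $P$ is conserved. Being linear in $X$, it therefore receives no
contribution from the oscillators. Inserting Eq.~\eqref{zero}, and using the
fact that $P(b)$ shifts $x$ by $b$, we obtain
\begin{equation}
P(a)=\frac{G(a,u)}{2\alpha'}-f(a,x),\qquad [P(a),P(b)]=-if(a,b).
\label{P}
\end{equation}
The components of $P$ are linearly independent. The restriction $\kappa=P|_K$
commutes with all of them. We write $|\kappa|$ for its norm in the metric dual
to $G|_K$. The zero modes contribute to $L_0$ the amount
\begin{equation}
\frac{1}{4\pi\alpha'}\int_0^\pi(\dot X^2+X'^2)\,\dd\sigma
=\alpha'|\kappa|^2+\frac{y_\lambda^2}{4\pi^2\alpha'} .
\end{equation}

Now we impose the identifications along the branes. Move the straight string
from $x$ to $x+y_\lambda$ once around a cycle $w\in\Gamma\cap V$. The two
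Wilson loops and the Kalb-Ramond flux through the resulting cylinder give a
gauge invariant phase $\Phi_\lambda(x,w)$. By Stokes' theorem,
\begin{equation}
\Phi_\lambda(x,w)=\Phi_\lambda(0,w)\,e^{if(x,w)} .
\label{hol}
\end{equation}
These phases are the holonomies of a line bundle of curvature $f$. Thus
$f(w,w')\in2\pi\mathbb{Z}$ for any two common cycles.

The states on the torus are invariant under the lattice translations, combined
with the transition functions. These operators equal $e^{iP(w)}$ times
constants fixed by $\Phi_\lambda$. They act only on the zero modes, and in the
same way as for a point particle coupled to this line bundle.

Two lattices will be needed. Let $S$ be the kernel of $f|_{V_s}$, which
consists of the spatial directions free of relative magnetic flux. We define
\begin{equation}
\Gamma_S=\Gamma\cap S,\qquad \omega_w=f(e_0,w),\qquad
\Gamma_0=\Gamma\cap K=\{w\in\Gamma_S:\ \omega_w=0\}.
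\end{equation}
For $w\in\Gamma_S$, Eq.~\eqref{hol} becomes
$\Phi_\lambda(x,w)=\chi_\lambda(w)e^{i\omega_wx^0}$. Since $f$ vanishes on $S$,
the function $\chi_\lambda$ is a character of $\Gamma_S$. It depends on
$\lambda$ when, for example, the Kalb-Ramond field has one leg along the branes
and one along a compact normal direction.

\section{The annulus amplitude on the torus}

The amplitude for both orientations of the string is
\begin{equation}
\mathcal{A}=\sum_\lambda\int_0^\infty\frac{\dd t}{t}\;
{\rm Tr}_\lambda\left[e^{-2\pi t\left(\alpha'|\kappa|^2
+y_\lambda^2/4\pi^2\alpha'\right)}\right]\mathcal{Z}(t),
\label{A}
\end{equation}
where ${\rm Tr}_\lambda$ is the trace over the zero modes. The supertrace
$\mathcal{Z}$ over the oscillators and ghosts does not depend on the torus. It
is the standard expression for twisted free fields \cite{BP,JLWZ},
\begin{equation}
\mathcal{Z}(t)=\frac12\sum_{\alpha=2}^4c_\alpha
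\frac{\Theta_\alpha(\nu_0t|it)}{\Theta_1(\nu_0t|it)}
\prod_{j=1}^3\frac{\Theta_\alpha(i\nu_jt|it)}{D_j(t)} .
\end{equation}
Here $D_j=-i\Theta_1(i\nu_jt|it)$ if $\nu_j\neq0$, and $D_j=\eta^3(it)$ if
$\nu_j=0$. The coefficients are $c_3=1$, $c_2=-1$ and $c_4=\mp1$. The last sign
is the GSO projection, fixed by the action of $M$ on spinors, and our arguments
hold for either value. In the odd spin structure $\Theta_1(\nu_0t|it)$ cancels,
so it contributes no pole and we omit it. We assume that the branes are far
enough apart to avoid a tachyon.

The poles lie at $t=k/\nu_0$ with $k=1,2,\dots$. There we have
\begin{equation}
\frac{\dd}{\dd t}\Theta_1(\nu_0t|it)=(-1)^k\,2\pi\nu_0\,\eta^3(it).
\end{equation}
Besides, $\Theta_{3,4}(k|it)=\Theta_{3,4}(0|it)$ and
$\Theta_2(k|it)=(-1)^k\Theta_2(0|it)$. Hence
\begin{equation}
-2\pi\mathop{\rm Res}_{t=k/\nu_0}\frac{\mathcal{Z}(t)}{t}
=\frac1k\left[(-1)^{k+1}Z_{\rm NS}+Z_{\rm R}\right]_{t=k/\nu_0},
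\label{res}
\end{equation}
where
\begin{equation}
Z_{\rm NS}=\frac{c_3z_3+c_4z_4}{2},\qquad Z_{\rm R}=\frac{z_2}{2},\qquad
z_\alpha=\frac{\Theta_\alpha(0|it)}{\eta^3(it)}
\prod_{j=1}^3\frac{\Theta_\alpha(i\nu_jt|it)}{D_j(t)} .
\end{equation}
By the product formulas, $Z_{\rm NS}$ and $Z_{\rm R}$ are sums
$\sum e^{-2\pi t\ell}$ over the bosonic and fermionic states of the eight
transverse directions, with levels $\ell$. We put $Z=Z_{\rm NS}+Z_{\rm R}$.

The vacuum decay exponent is $-2\pi$ times the sum of the residues of
\eqref{A}. By Eq.~\eqref{res} it equals
$\sum_{\rm bosons}\ln(1+n)-\sum_{\rm fermions}\ln(1-n)$, with
\begin{equation}
n=\exp\left[-\frac{2\pi}{\nu_0}\left(\alpha'|\kappa|^2
+\frac{y_\lambda^2}{4\pi^2\alpha'}+\ell\right)\right].
\label{n}
\end{equation}
This is Nikishov's form of the vacuum persistence probability \cite{Nikishov},
in which $n$ is the mean number of pairs in a mode. As in \cite{JLWZ,BK}, the
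number of the produced pairs is $\sum n$, that is, the $k=1$ term.

It remains to count the zero modes. Let $m=\dim K$ and $2r=p'+1-m$. The phase
space \eqref{zero} has dimension $2r+2m$. Let $S'$ be the orthogonal complement
of $S$ in $V_s$. The form $f$ is nondegenerate on $S'$. There are two cases.

\medskip
\emph{Case I: $\omega$ does not vanish identically on $S$.} For $u\in K$ and
$w\in S$ we have $0=f(u,w)=u^0\omega_w$, so $K$ is spatial. Therefore
$S=K\oplus\mathbb{R}v$, where $v$ is fixed uniquely by $\omega_v=1$ and
$G(v,K)=0$. Also $\dim S'=2r-2$. Eq.~\eqref{P} gives
\begin{equation}
P(v)=x^0 .
\end{equation}
Thus the time at the center of the hyperbolic motion of the end $\sigma=\pi$ is
a conserved quantum number. It commutes with $\kappa$ and with the lattice
translations. We call it the creation time of the mode. For a particle in a
pure electric field it is the instant when the momentum along the field changes
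sign, which is the usual way to turn a sum over modes into a rate
\cite{Nikishov}. The spatial components of $P$, together with the conjugates of
$P|_S$, give $(2r-2)+2(m+1)$ variables. They exhaust the phase space.

\medskip
\emph{Case II: $\omega$ vanishes on $S$.} Then $f(e_0,\cdot)|_{V_s}$ lies in
the image of $f|_{V_s}$. Hence there is a vector $u_0\in K$ with $u_0^0=1$, and
$K=S\oplus\mathbb{R}u_0$. Now $\dim S'=2r$. The spatial components of $P$ and
the conjugates of $P|_S$ give $2r+2(m-1)$ variables. The remaining pair is the
energy $P(u_0)$ and its conjugate. The translation along $u_0$ is an exact
symmetry on the torus, so the process is stationary. The energy is counted with
the usual measure $\dd P(u_0)/2\pi$ per unit time.

\medskip
In both cases we need the trace ${\rm tr}_\lambda$ over the spatial zero modes.
For a Schwartz function $g$ on the dual space $S^*$, it is
\begin{equation}
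{\rm tr}_\lambda\,g(P|_S)=\V\rho\sum_{w\in\Gamma_S}\chi_\lambda(w)\,\check g(w),
\label{count}
\end{equation}
where
\begin{equation}
\check g(w)=\int_{S^*}\frac{\dd q}{(2\pi)^{\dim S}}\,g(q)\,e^{iq(w)},\qquad
\rho=\left|{\rm Pf}\left(\frac{f|_{S'}}{2\pi}\right)\right| .
\end{equation}

To prove this, realize the spatial $P$'s as the magnetic translations of a
particle on $V_s$ at $x^0=0$. Let $\Pi$ project on the lowest Landau level in
$S'$. By the Stone-von Neumann theorem, the range of $\Pi$ is the
representation of the spatial zero modes. On the covering space, the kernel of
$g(P|_S)\Pi$ between $x$ and $x-z$ is a product of three factors. These are
$\rho\,\check g(z_S)$, a Gaussian in $z_{S'}$ which equals $1$ at $z_{S'}=0$,
and the parallel transporter along the straight segment.

On the torus the diagonal of the kernel is the absolutely convergent sum of the
images $z=w\in\Gamma\cap V$. For each image the transporter is
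$\Phi_\lambda(x,w)$. By Eq.~\eqref{hol}, its average over the spatial point $x$
vanishes unless $w\in S$. For $w\in S$ the Gaussian is $1$ and the transporter
is $\chi_\lambda(w)$. This proves Eq.~\eqref{count}. If some directions of the
brane are non-compact, the equation is understood per unit volume.

\section{The rate of the pair creation}

Let $N[\varphi]$ be the mean number of pairs, each weighted by a smooth
compactly supported function $\varphi$ of its creation time. In Case I we apply
Eq.~\eqref{count} to
\begin{equation}
g(q)=\varphi\big(q(v)\big)\,e^{-2\pi\alpha'|\kappa|^2/\nu_0},\qquad
\kappa=q|_K .
\end{equation}
Decompose $w=w_\perp+\omega_wv$ with $w_\perp\in K$. Then
$q(w)=\kappa(w_\perp)+\omega_w\,q(v)$, and the integral factorizes. Choose a
basis of $K$ which, together with $v$, spans a unit volume in $S$. We find
\begin{equation}
\int\frac{\dd^m\kappa}{(2\pi)^m}\,
e^{-2\pi\alpha'|\kappa|^2/\nu_0+i\kappa(w_\perp)}
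=\sqrt{\det G|_K}\left(\frac{\nu_0}{8\pi^2\alpha'}\right)^{m/2}a_w ,
\label{gauss}
\end{equation}
where
\begin{equation}
a_w=\exp\left(-\frac{\nu_0\,G(w_\perp,w_\perp)}{8\pi\alpha'}\right).
\end{equation}

Let ${\rm Pf}'f$ be the Pfaffian of $f$ on the vectors $e_0$, $v$ and an
orthonormal basis of $S'$. Since $f(v,S')=0$ and $\omega_v=1$, we have
$\rho/2\pi=|{\rm Pf}'f|/(2\pi)^r$.

In Case II the energy integral and the integral in $\check g$ combine into the
same Gaussian \eqref{gauss}, with $w_\perp=w$ and $\omega_w=0$. There
$\rho=|{\rm Pf}'f|/(2\pi)^r$, with the Pfaffian taken on $S'$, and the pairs
are distributed uniformly in time.

Summing Eq.~\eqref{n} over the levels and the sectors, we obtain in both cases
\begin{equation}
N[\varphi]=\V\sum_\lambda\W_\infty(y_\lambda)\sum_{w\in\Gamma_S}
\chi_\lambda(w)\,a_w\int\varphi(s)\,e^{i\omega_ws}\,\dd s ,
\label{N}
\end{equation}
\begin{equation}
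\W_\infty(y)=\frac{|{\rm Pf}'f|\sqrt{\det G|_K}}{(2\pi)^r}
\left(\frac{\nu_0}{8\pi^2\alpha'}\right)^{m/2}
Z\left(\frac1{\nu_0}\right)
\exp\left(-\frac{y^2}{2\pi\alpha'\nu_0}\right).
\label{Winf}
\end{equation}
The prefactor can be computed in any unit-volume basis of $V$ whose last $m$
vectors span $K$, with the Pfaffian taken on the first $2r$ vectors. For
$\Gamma=0$ only one term of Eq.~\eqref{N} remains, so $\W_\infty$ is the
non-compact rate.

Eq.~\eqref{N} is the exact distribution of the creation times. For a compact
brane in Case I, these times are the projections of a shifted momentum lattice
on a line, with Gaussian weights. Such measures are called weighted Dirac combs
in the theory of quasicrystals. Their analysis by Poisson summation and smooth
cutoffs is standard there \cite{Richard,KL}, and we borrow these methods below.

Let $N(I)$ be the mean number of pairs created in a time interval $I$ of length
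$T$. Let $\W$ be the expression \eqref{main}, and put
\begin{equation}
\W_*=\sum_\lambda\W_\infty(y_\lambda).
\end{equation}
This is the value of $\W$ when the common directions of the branes are
non-compact. Fix $\epsilon=\sqrt{\alpha'}$ and a smooth $h\ge0$, supported in
$[-\epsilon,\epsilon]$, with $\int h=1$. Move both ends of $I$ outward or
inward by $\epsilon$, and convolve the indicator function with $h$. This gives
functions $\varphi_-\le{\bf 1}_I\le\varphi_+$ such that
\begin{equation}
\left|\int\varphi_\pm-T\right|\le2\epsilon,\qquad
|\hat\varphi_\pm(\omega)|\le|\hat h(\omega)|
\min\left(T+2\epsilon,\frac{2}{|\omega|}\right),
\end{equation}
where $\hat\varphi(\omega)=\int\varphi(s)e^{i\omega s}\dd s$. If
$T\le2\epsilon$ we take $\varphi_-=0$.

Since $N$ is a positive measure, $N[\varphi_-]\le N(I)\le N[\varphi_+]$. The
terms with $\omega_w=0$ in Eq.~\eqref{N} give $\V\W\int\varphi$. Therefore
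\begin{equation}
\left|\frac{N(I)}{\V}-\W T\right|\le2\epsilon\W+\W_*
\sum_{w\in\Gamma_S\setminus\Gamma_0}a_w|\hat h(\omega_w)|
\min\left(T+2\epsilon,\frac{2}{|\omega_w|}\right).
\label{bound}
\end{equation}
In Case II the sum is empty. In Case I the map $w\mapsto(w_\perp,\omega_w)$ is
a linear isomorphism from $S$ to $K\oplus\mathbb{R}$. Hence
$\sum a_w|\hat h(\omega_w)|$ converges. By dominated convergence, the right
side of \eqref{bound} is $o(T)$. Thus
\begin{equation}
\lim_{T\to\infty}\frac{N(I)}{\V T}=\W
=\sum_\lambda\W_\infty(y_\lambda)\,\theta(\chi_\lambda),\qquad
\theta(\chi)=\sum_{w\in\Gamma_0}\chi(w)\,a_w ,
\label{W}
\end{equation}
uniformly in the position of $I$. This proves Eq.~\eqref{main}.

The same count gives the $k$th term of the vacuum decay rate. One replaces
$Z(1/\nu_0)$ by the right side of Eq.~\eqref{res}, and every other explicit
$\nu_0$ in Eqs.~\eqref{main} and \eqref{Winf} by $\nu_0/k$. In the closed
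channel $w$ is the winding of the exchanged string. The delta functions of
\cite{BK} then express the restriction to $\Gamma_0$.

For a fixed magnetic flux, each nonzero $w\in\Gamma_S$ lies in $\Gamma_0$ only
on a hyperplane of relative electric fields. Hence $\Gamma_0=0$ for almost
every electric field. \emph{Then $\W=\W_*$ exactly, however small the wrapped
torus is.}

The quantization of the electric flux does not remove this case. Take two
D2-branes on a two-torus with purely electric fields and no Kalb-Ramond field.
The quantization condition of \cite{CDP} reads
$E_a/\sqrt{1-E_a^2}=\gamma n_a$, with $n_a\in\Gamma$ and $\gamma$ proportional
to the string coupling. Each $E_a$ follows a closed cycle, but the relative
field is
\begin{equation}
E_1-E_2=\frac{\gamma n_1}{\sqrt{1+\gamma^2n_1^2}}
-\frac{\gamma n_2}{\sqrt{1+\gamma^2n_2^2}} .
\end{equation}
Let $n_1$ and $n_2$ be linearly independent and of different lengths. The ratio
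of the two square roots is strictly monotonic in $\gamma$. Each $w\ne0$
therefore satisfies $(E_1-E_2)\cdot w=0$ for at most one $\gamma>0$. So
$\Gamma_0=0$ for all but countably many values of the coupling.

\subsection{The finite-time correction}

The rate \eqref{W} is a discontinuous function of the direction of the field.
The reason is visible in Eq.~\eqref{N}: a cycle with a small $\omega_w$
averages out only after a time of order $1/|\omega_w|$. The accumulated effect
of such cycles is controlled by
\begin{equation}
\beta=\limsup_{\substack{w\in\Gamma_S,\ |w|\to\infty\\
0<\epsilon|\omega_w|\le1}}
\frac{8\pi\alpha'}{G(w_\perp,w_\perp)}\,\ln\frac{1}{\epsilon|\omega_w|}\;.
\end{equation}
We set $\beta=0$ if there are only finitely many such $w$. We shall prove two
statements.

\begin{itemize}
\item[(a)] If $\nu_0>\beta$, then $N(I)-\V\W T$ is bounded uniformly over all
intervals $I$.
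\item[(b)] If $\nu_0<\beta$, $\Gamma_0=0$ and $\chi_\lambda=\chi$ is
independent of $\lambda$, then it is unbounded.
\end{itemize}
The last hypothesis holds, for example, when the normal space is non-compact.

For (a), choose $\beta<\beta'<\nu_0$. All but finitely many $w$ with
$0<\epsilon|\omega_w|\le1$ satisfy
\begin{equation}
\frac{a_w}{|\omega_w|}\le\epsilon\,
\exp\left(-\frac{(\nu_0-\beta')\,G(w_\perp,w_\perp)}{8\pi\alpha'}\right).
\end{equation}
The right side is summable over the lattice points in this slab. The terms with
$\epsilon|\omega_w|>1$ in \eqref{bound} add up to at most
$2\epsilon\sum a_w|\hat h(\omega_w)|$. Hence the right side of \eqref{bound} is
bounded independently of $T$.

For (b), suppose that the difference is bounded. Then the measure
$N-\V\W\,\dd s$ has a primitive which is bounded by a constant $C$. Integration
by parts gives
\begin{equation}
\left|N[\varphi]-\V\W\int\varphi\right|\le C\int|\varphi'| .
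\end{equation}
Fix $w_0\ne0$ in $\Gamma_S$, and take
$\varphi(s)=L^{-1}h(s/L)e^{-i\omega_{w_0}s}$ with $L\to\infty$. The right side
tends to $C|\omega_{w_0}|$. The left side equals
\begin{equation}
\V\W_*\left|\sum_{w\ne0}\chi(w)\,a_w\,
\hat h\big(L(\omega_w-\omega_{w_0})\big)\right| .
\end{equation}
For $L\ge1$ the terms are dominated by a constant times the summable sequence
$a_w/(1+\epsilon^2(\omega_w-\omega_{w_0})^2)$. The frequencies are distinct
because $\Gamma_0=0$, so the limit is $\V\W_*a_{w_0}$. Therefore
$a_w\le{\rm const}\cdot|\omega_w|$ for all $w\neq0$. Taking logarithms gives
$\beta\le\nu_0$, which proves (b).

Both alternatives occur. Take two D2-branes on a square two-torus of radius
$R$, with a non-compact normal space. Let $\F_2=0$, and let the first brane
carry an electric field $E$ along $(\xi,1)$ with $\xi$ irrational. Then
$\tanh\pi\nu_0=|E|$ and
\begin{equation}
\beta=\frac{2\alpha'}{\pi R^2(1+\xi^2)}\,
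\limsup_{l\to\infty}\frac{1}{l^2}\ln\frac{1}{{\rm dist}(l\xi,\mathbb{Z})}\;.
\end{equation}
This vanishes unless $\xi$ is a Liouville number. So for almost every direction
the non-compact rate gives the number of pairs up to a bounded error. If
instead the continued fraction denominators of $\xi$ satisfy
$\ln q_{j+1}\sim cq_j^2$ with $c>0$, the upper limit equals $c$. The correction
then changes from unbounded to bounded at $|E|=\tanh\pi\beta$.

\subsection{Enhancement and suppression}

The compact normal directions enter through $\W_*$. All its terms are positive,
so the images increase $\W_*$ above $\W_\infty(y_{\min})$, where $y_{\min}$ is
the shortest separation. As $\nu_0\to0$ at fixed $y_\lambda$, the ratio tends
to the number of the nearest images.

The wrapped directions enter through the ratio
\begin{equation}
\frac{\W}{\W_*}=\sum_\lambda\pi_\lambda\,\theta(\chi_\lambda),\qquad
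\pi_\lambda=\frac{\W_\infty(y_\lambda)}{\W_*},\qquad\sum_\lambda\pi_\lambda=1 .
\label{ratio}
\end{equation}
Let $\Gamma_0$ have rank $d\ge1$ and covolume $v_0$ in the metric $G$. Write
$\chi(w)=e^{i\vartheta(w)}$, with $\vartheta$ a linear form on the span of
$\Gamma_0$. Poisson summation gives
\begin{equation}
\theta(\chi)=\frac1{v_0}\left(\frac{8\pi^2\alpha'}{\nu_0}\right)^{d/2}
\sum_{q\in\vartheta+2\pi\Gamma_0^*}e^{-2\pi\alpha'|q|^2/\nu_0}.
\label{dual}
\end{equation}
Together with Eq.~\eqref{W}, this implies
\begin{equation}
0<\frac{\W}{\W_*}\le\theta(1).
\end{equation}
Equality holds exactly when every $\chi_\lambda$ is trivial on $\Gamma_0$. We
have $\theta(1)>1$, and $\theta(1)$ grows as $\nu_0^{-d/2}$ at weak fields. For
$d=1$, this is the kind of enhancement found in \cite{CDP}.

A change of the Wilson lines of the second brane multiplies all the
$\chi_\lambda$ by one character. Every character of $\Gamma_0$ arises in this
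way, uniformly. Averaging removes all the terms with $w\ne0$, and we obtain the
sum rule
\begin{equation}
\big\langle\W\big\rangle_{\rm Wilson\ lines}=\W_* .
\label{avg}
\end{equation}
Moreover, $\W$ is not constant. Its Fourier coefficients with respect to the
Wilson lines are $\W_*a_w\sum_\lambda\pi_\lambda\chi_\lambda(w)$. If they all
vanished for $w\ne0$, the atomic measure
$\sum_\lambda\pi_\lambda\delta_{\chi_\lambda}$ would be the uniform measure on
a $d$-dimensional torus, which is impossible. \emph{Therefore, whenever the
wrapped cycles affect the rate, they enhance it for some Wilson lines and
suppress it for others.}

At weak fields suppression is typical. Let $\nu_0\to0$ with $\Gamma_0$,
$G|_K$, $y_\lambda$ and $\chi_\lambda$ fixed. Let $\delta(\chi)$ be the
smallest value of $|q|$ in Eq.~\eqref{dual}. The convergent sums in
Eqs.~\eqref{ratio} and \eqref{dual} are governed by their largest terms, so
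\begin{equation}
\lim_{\nu_0\to0}\nu_0\ln\frac{\W}{\W_*}
=-\min_\lambda\left[\frac{y_\lambda^2-y_{\min}^2}{2\pi\alpha'}
+2\pi\alpha'\,\delta(\chi_\lambda)^2\right].
\end{equation}
This is strictly negative unless one of the nearest images has trivial holonomy
on $\Gamma_0$.

We can also bound the set of Wilson lines which give an enhancement. The images
other than the nearest ones have a total weight $O(e^{-c/\nu_0})$ with $c>0$,
while $\theta=O(\nu_0^{-d/2})$. For small $\nu_0$, the inequality $\W\ge\W_*$
thus requires $\theta(\chi_\lambda)\ge1/2$ for one of the finitely many nearest
images. Splitting the exponent in Eq.~\eqref{dual} into two halves gives, for
$\nu_0\le1$,
\begin{equation}
\theta(\chi)\le C'\,\nu_0^{-d/2}\,e^{-\pi\alpha'\delta(\chi)^2/\nu_0},
\end{equation}
with $C'$ independent of $\chi$. Hence
$\delta(\chi_\lambda)^2=O(\nu_0\ln(1/\nu_0))$. The fraction of the Wilson lines
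for which $\W\ge\W_*$ is therefore
\begin{equation}
O\left(\big[\nu_0\ln(1/\nu_0)\big]^{d/2}\right),
\end{equation}
which tends to zero.

\subsection{The special case of two D3-branes}

Let two D3-branes wrap an arbitrary three-torus, with relative electric and
magnetic vectors $\Delta\vec E$ and $\Delta\vec B$. If $\Delta\vec B\ne0$, then
$S$ is the line along $\Delta\vec B$. By the Dirac condition this line is a
closed cycle. There are three possibilities.

\begin{itemize}
\item If $\Delta\vec E\cdot\Delta\vec B\ne0$, then $\Gamma_0=0$ and $\W=\W_*$.
\item If $\Delta\vec B\ne0$ and $\Delta\vec E\cdot\Delta\vec B=0$, then
$\Gamma_0$ is generated by the cycle along $\Delta\vec B$.
\item If $\Delta\vec B=0$, then $\Gamma_0$ consists of the cycles orthogonal to
$\Delta\vec E$. Its rank is $0$, $1$ or $2$.
\end{itemize}

Now take the configuration of \cite{BK}. The torus is rectangular with radii
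$R_1,R_2,R_3$. The branes carry the electric fields $E,E'$ along $x^1$, and the
magnetic fields $B,B'$ in the $(x^2,x^3)$-plane. The matrices $Q_1$ and $Q_2$
commute, so their rapidities and angles subtract:
\begin{equation}
\tanh\pi\nu_0=\frac{|E-E'|}{1-EE'},\qquad
\tan\pi\nu_1=\frac{|B-B'|}{1+BB'} .
\label{nu}
\end{equation}
Here we allow $0\le\nu_1<1$, which absorbs the GSO sign into $c_4=-1$. We
assume $E\ne E'$.

For $B\ne B'$ we have $\Gamma_0=0$ and $m=0$. The Riemann identity for the
theta functions simplifies $Z$, and Eq.~\eqref{W} becomes
\begin{equation}
\W=\frac{|E-E'|\,|B-B'|}{(4\pi^2\alpha')^2}
\left.\frac{\Theta_2^4(i\nu_1t/2|it)}
{-i\Theta_1(i\nu_1t|it)\,\eta^9(it)}\right|_{t=1/\nu_0}
\sum_\lambda e^{-y_\lambda^2/2\pi\alpha'\nu_0}.
\label{D3a}
\end{equation}
The radii $R_1,R_2,R_3$ do not appear. They enter only through the Dirac
condition $(B-B')R_2R_3/\alpha'\in\mathbb{Z}$. For a single image, the product
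expansion of Eq.~\eqref{D3a} is exactly Eq.~(9) of \cite{Lu1}. That result was
derived from boundary states, so it checks our normalization independently.

For $B=B'$, the lattice $\Gamma_0$ is generated by the second and third
circles, and $G=1+B^2$ on their plane. Let $e^{i\vartheta_j}$ be their relative
holonomies, which may depend on $\lambda$. Then
\begin{equation}
\theta=\prod_{j=2,3}\Theta_3\left(\frac{\vartheta_j}{2\pi}\bigg|
\frac{i\nu_0(1+B^2)R_j^2}{2\alpha'}\right).
\end{equation}
With Eqs.~\eqref{Winf} and \eqref{dual}, the exact rate is
\begin{align}
\W={}&\frac{|E-E'|}{16\pi^4\alpha'R_2R_3}\,
\frac{\Theta_2^4(0|i/\nu_0)}{\eta^{12}(i/\nu_0)}\nonumber\\
&\times\sum_\lambda\sum_{l_2,l_3\in\mathbb{Z}}
\exp\left\{-\frac1{\nu_0}\left[\frac{y_\lambda^2}{2\pi\alpha'}
+\frac{2\pi\alpha'}{1+B^2}\sum_{j=2,3}
\frac{(l_j+\vartheta_j/2\pi)^2}{R_j^2}\right]\right\}.
\label{D3b}
\end{align}

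These results differ from Sec.~4.1 of \cite{BK} in three respects.

First, that section sets $E=E'$ and $B=B'$, and uses $E+E'$ in the relation for
$\nu_0$. For equal fluxes, however, $M=1$ and no pairs are created, in
agreement with Eq.~\eqref{nu} and \cite{Lu1}. The delta functions do not force
$E=E'$. They select zero winding along $x^1$, and so $R_1$ is absent from
Eq.~\eqref{D3b}.

Second, the longitudinal $\Theta_3$-functions do not tend to $1$ for
$\nu_0(1+B^2)R_j^2\ll\alpha'$. At $\vartheta_j=0$ their product grows as
$2\alpha'/[\nu_0(1+B^2)R_2R_3]$. This cancels the factor $1+B^2$ in
$\W_\infty$. A common magnetic field thus gives no enhancement in this regime,
up to exponentially small terms.

Third, the separation along the compact normal directions does not drop out at
weak fields. It enters the exponent through $y_{\min}^2$, just as a non-compact
separation does.

\section{Conclusions}

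We derived the one-loop pair production rate for parallel D$p$- and
D$p'$-branes, $p\le8$, on an arbitrary flat torus with general constant
backgrounds. Eq.~\eqref{main} gives the rate, and Eq.~\eqref{N} gives the
distribution of the creation times. The wrapped directions affect the rate if
and only if the relative flux annihilates a closed cycle. When it does, their
effect obeys the sum rule \eqref{avg}. At weak fields they give at most a power
enhancement, on a shrinking set of Wilson lines, and generically an exponential
suppression.

The pair number differs from its linear growth by a bounded amount when
$\nu_0>\beta$. This threshold is sharp under the hypotheses of Sec.~4.1, and we
did not decide the borderline case $\nu_0=\beta$. The creation time is a label
of the outgoing modes, and we did not attempt to define an instantaneous
particle number. Finally, the fluxes and the Wilson lines were treated as fixed
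backgrounds. Their response to the created strings lies beyond the one-loop
calculation.

\end{document}
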